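\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Cr}{\mathsf{W}}

\title[Enumeration of rigid rational curves]{{\bf Enumeration of rigid rational plane curves with multiple points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By colliding points on a smooth cubic, we show that the genus $0$ Gromov-Witten invariants of the plane blown up at any number of general points are asymptotically enumerative.
\end{abstract}
\maketitle

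\section{Introduction}

Gromov-Witten theory solves an enumerative problem only after one knows that each curve contributes $1$ to the invariant. For rational curves on a surface, this is well understood when the curves move in a family, since one can then apply generic smoothness to the point conditions. This argument underlies Kontsevich's count of rational plane curves and the counts of curves with prescribed contacts to a line \cite{CH}, a conic \cite{Va}, and a smooth cubic \cite{CC}. It says nothing about rigid curves, and the one case that Cadman and Chen leave open in \cite{CC} is the rigid case, where there is a single contact with the cubic. A rigid curve with a cusp contributes more than $1$, and there is no point condition to move in order to remove the cusp.

The difficulty is already present in the following classical problem.

\begin{quote}
Let $p_1,\ldots,p_r$ be general points of $\bP^2$, and let $m_1,\ldots,m_r$ be positive integers with sum $3d-1$. How many rational curves of degree $d$ have multiplicity $m_i$ at $p_i$ for every $i$?
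\end{quote}

Write $\beta=(d;m_1,\ldots,m_r)$. G\"ottsche and Pandharipande \cite{GP} gave a recursion for the corresponding Gromov-Witten invariant $N_\beta$ of the blow-up and showed that it counts the curves with positive multiplicities. They proved that the multiplicities are $1$ when some $m_i$ equals $1$ or $2$, and also when $r\le 8$. Once $r\ge 10$, most classes cannot be brought into this form by Cremona transformations. The analogous question for curves of maximal contact with a smooth anticanonical curve goes back to Takahashi \cite{Ta}. There the virtual numbers for $\bP^2$ were determined by Bousseau \cite{Bo}, and enumerativity is expected for general pairs and primitive contact points \cite[\S 1.1]{CGKT}. For primitive classes on a general K3 surface it is a theorem of Xi Chen \cite{Ch}.

We solve the problem above asymptotically for every $r\ge 10$. After Cremona transformations, one may assume that $m_1\ge\cdots\ge m_r$ and $d\ge m_1+m_2+m_3$. Let $n_\beta$ be the number of immersed rational curves of class $\beta$ on the blow-up. Theorem \ref{main} states that for every $\epsilon>0$ there is a constant $C=C(r,\epsilon)$ such that every class with $m_r\ge\epsilon d$ satisfies
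$$\left(1-\frac{C}{d}\right)N_\beta\le n_\beta\le N_\beta .$$
Thus almost all of the curves are immersed, and the recursion of \cite{GP} computes their number with relative error $O(1/d)$. Theorem \ref{large} gives a similar statement, for almost all classes, about curves with one unassigned contact of arbitrary order with a cubic. It holds for $r\ge 6$ and so includes general del Pezzo pairs of degree at most $3$.

The proof has three steps. First we put the points on a cubic. If a cusp survives when $p_j$ moves, then it must be a critical point of the polynomial whose roots are the preimages of $p_j$. Next we let the points collide in pairs. The branches of a limit curve can be shared between two colliding points in many ways, all of which have the same weight, and very few of which have a critical point in the required place. This fails only when the limit curve has no branches to share. To show that this rarely happens, we use a WDVV equation to control the growth of $N_\beta$.

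Several of the ingredients are borrowed. Specializing to a cubic and moving one of the points are the tools of \cite{GP}, where they are credited to Koll\'ar and to Caporaso and Harris; see also \cite{Xu}. The sharing of branches is the mechanism behind the formula of Abramovich and Bertram \cite{AB,Va}, and the count of bad sharings is an elementary estimate of Littlewood-Offord type \cite{Er}.

We have not been able to prove that $n_\beta=N_\beta$ exactly. Moreover, since we need points to collide, our method does not reach the numbers $N_d(0,e_{3d})$ of \cite{CC}, which correspond to $r=0$. Theorem \ref{large} uses a recent result of Guo, Hou, and Xie \cite{GHX}, while Theorem \ref{main} is independent of it.

\subsection*{Notation}

We work over $\bC$. Fix an integer $r\ge 6$ and a smooth plane cubic $E=\{G=0\}$, with a flex as the origin of its group law. A \emph{class} is an element $\beta=dH-\sum m_ie_i$ of the Picard lattice of the plane blown up at $r$ points, and $\|\beta\|$ is the Euclidean norm of $(d;m_1,\ldots,m_r)$. We write
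$$K=-3H+\sum e_i,\qquad w=-K\cdot\beta=3d-\sum m_i,$$
and $\gamma_k=e_{2k-1}-e_{2k}$ for $k=1,2,3$. Adding $\gamma_k$ to $\beta$ lowers $m_{2k-1}$ and raises $m_{2k}$. A class is \emph{rigid} if $w=1$, and \emph{reduced} if $m_1\ge\cdots\ge m_r\ge 0$ and $d\ge m_1+m_2+m_3$. The \emph{simple roots} $H-e_1-e_2-e_3$ and $e_i-e_{i+1}$ form a basis of $K^\perp$. Their reflections generate the group $\Cr$ of Cremona transformations, and they are all conjugate under $\Cr$.

\section{Morphisms with a single unassigned contact}

In this section we construct a space of maps which remains finite and flat when the assigned points collide. Then we find a condition satisfied by every limit of cuspidal curves.

\subsection{The space of maps}

Call $\beta$ \emph{admissible} if $d\ge1$, $w\ge 1$, $m_i\ge 0$ for all $i$, and $\gcd(d,w)=1$. For such a class, let $M_\beta$ be the scheme parametrizing the following data:
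\begin{itemize}
\item a point $p=(p_1,\ldots,p_r)\in E^r$,
\item a morphism $f:\bP^1\to\bP^2$ of degree $d$ which is birational onto its image,
\item a point $o\in\bP^1$ and effective divisors $Z_i\subseteq\bP^1$ of degree $m_i$.
\end{itemize}
These are taken up to reparametrization and are subject to the scheme-theoretic conditions
\begin{equation}\label{conditions}
f^*E=wo+\sum Z_i,\qquad f|_{Z_i}\text{ is constant with value }p_i.
\end{equation}
Note that $wf(o)=-\sum m_ip_i$ in $E$. For $x\in\bP^1$, let $\mu_x$ be the multiplicity of $f^*E$ at $x$, and let $\ell_x-1$ be the order of vanishing of $df$ at $x$.

Let $\Omega$ be a $2$-form on $\bP^2$ with a simple pole along $E$, and write its residue as $du$. A holomorphic arc $s\mapsto f_s$ in $M_\beta$ is \emph{equisingular} if the points $x$ of $f_s^{-1}(E)$ move holomorphically without colliding, with $\mu_x$ and $\ell_x$ constant. Every subvariety of $M_\beta$ has a dense open subset in which all arcs are equisingular. Given such an arc, put $F(s,t)=f_s(t)$ and write $F^*\Omega=ds\wedge\eta$, where $\eta$ is a rational $1$-form on $\bP^1$ depending on $s$.

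\begin{lemma}\label{residue}
The form $\eta$ is regular away from $f^{-1}(E)$. At $x\in f^{-1}(E)$ it has at most a simple pole, with residue $\mu_x\,\frac{d}{ds}u(f_s(x))$. If $f(x)\notin E$, or if $f_s(x)$ is a point of $E$ independent of $s$, then $\eta$ vanishes to order at least $\ell_x-1$ at $x$.
\end{lemma}

\begin{proof}
Since $\eta=\Omega(\partial_sF,df)$, the statements are clear away from $E$. Near a point of $E$, choose coordinates $u,y$ with $E=\{y=0\}$, so that $\Omega=h\,du\wedge dy/y$ with $h|_E=1$. Choose the coordinate $t$ so that $x$ is given by $t=0$ for all $s$. Then $y\circ F$ is $t^{\mu_x}$ times a unit, and
$$\eta=h\cdot\bigl(\partial_su\;d\log y-\partial_s\log y\;du\bigr),$$
where $\partial_s\log y$ is holomorphic. This gives the residue. If $f_s(x)$ is the origin for all $s$, then $u\circ F$ is divisible by $t^{\ell_x}$, so both terms vanish to order at least $\ell_x-1$.
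\end{proof}

Let $\Delta\subseteq E^r$ be the locus where $p_1=p_2$, $p_3=p_4$, and $p_5=p_6$.

\begin{prop}\label{finite}
The morphism $M_\beta\to E^r$ is flat and has finite fibers. It is finite over an open subset of $E^r$ which meets $\Delta$.
\end{prop}

\begin{proof}
Along an equisingular arc in a fiber, all the points of contact with $E$ are fixed. By Lemma \ref{residue}, $\eta$ is holomorphic and hence zero. So $F$ has rank $1$ and the image curve does not move. The image determines $f$ and leaves finitely many choices for $o$ and the $Z_i$. Therefore the fibers are finite.

The data $(p,f,o,Z_i)$ form a smooth variety of dimension $r+3d+\sum m_i$. The first condition in (\ref{conditions}) says that $f^*G$ vanishes on a divisor of degree $3d$, which is locally $3d$ equations. Once it holds, $Z_i$ maps to the curve $E$, and the second condition is $m_i$ equations for each $i$. It follows that $M_\beta$ is a local complete intersection of pure dimension $r$, and hence is flat over $E^r$.

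Let $U\subseteq E^r$ be the open set of $p$ with the following property: whenever $wq=-\sum m_ip_i$, no curve of degree $d'$ with $0<d'<d$ cuts out on $E$ a subdivisor of $wq+\sum m_ip_i$. Over $U$, a stable limit of maps $(f,o)$ has an integral image cycle, because no component can map onto $E$. Since there is only one marked point, its source is then smooth. The divisors $Z_i$ also have limits, so $M_\beta$ is proper over $U$.

Finally, let $p\in\Delta$ be a point whose $r-3$ free coordinates are linearly independent over $\bZ$. Then a subdivisor of $wq+\sum m_ip_i$ which sums to zero in $E$ is a rational multiple of the whole divisor. If it has degree $3d'$ and contains $q$ with multiplicity $w'$, then $w'/w=d'/d$. Since $\gcd(d,w)=1$, this shows that $p\in U$.
\end{proof}

\begin{definition}
Let $N_\beta$ be the degree of $M_\beta\to E^r$. Let $u_\beta$ be the number of points in a general fiber for which $f$ is an immersion away from $o$.
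\end{definition}

For very general $p$, let $X$ be the blow-up of $\bP^2$ at the points $p_i$, and let $\tilde E\subseteq X$ be the strict transform of $E$. Conditions (\ref{conditions}) say that the ideal of $p_i$ pulls back to the ideal of $Z_i$. So the fiber of $M_\beta$ is the scheme of birational maps $\tilde f:\bP^1\to X$ of class $\beta$ with $\tilde f^*\tilde E=wo$. There are no degenerate maps, so $N_\beta$ is the relative invariant of $(X,\tilde E)$ with maximal contact.

If $\tilde f$ is an immersion away from $o$, then the cokernel of $T_{\bP^1}(-o)\to\tilde f^*T_X(-\log\tilde E)$ is a line bundle of degree $-1$. Hence $\tilde f$ is a reduced point of the fiber \cite[\S 2.2]{CC}, and $N_\beta-u_\beta$ is the total length of the points where $f$ is ramified away from $o$.

Now suppose $w=1$. Every rational curve on $X$ meets $\tilde E$, so the fiber is the whole space $\overline{M}_{0,0}(X,\beta)$ and $N_\beta$ is the invariant of \cite{GP}. An immersed curve has normal bundle $\sO(-1)$, so it persists when the points move off $E$. Therefore
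\begin{equation}\label{sandwich}
u_\beta\le n_\beta\le N_\beta .
\end{equation}
Both $n_\beta$ and $N_\beta$ are invariant under $\Cr$ \cite[\S 5]{GP}. Among rigid classes which are not admissible, the only nonzero invariants are $N_{e_i}=1$.

\begin{lemma}\label{bezout}
There is a constant $C_0$, depending only on $r$, such that $N_\beta\le C_0^d$.
\end{lemma}

\begin{proof}
Let $\lambda_i,\lambda_i'$ be linear forms cutting out $p_i$. Consider triples $f$ of polynomials of degree at most $d$, monic polynomials $P_i$ of degree $m_i$, and polynomials $Q_i,Q_i'$ of degree at most $d$, which satisfy
$$G(f)=\prod P_i,\qquad \lambda_i(f)=P_iQ_i,\qquad \lambda_i'(f)=P_iQ_i'.$$
These are equations of degree at most $r$ in $O(d)$ unknowns. The open subscheme of solutions where $f$ is birational of degree $d$ is smooth of relative dimension $2$ over the fiber of $M_\beta$, and surjects onto it. So $N_\beta$ is at most the sum of the multiplicities of the $2$-dimensional components, which is at most $r^{O(d)}$ by B\'ezout's theorem.
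\end{proof}

\subsection{Limits of cuspidal curves}

From now on, fix a very general point $p\in\Delta$. Let $S_\beta$ be the set of points of $M_\beta$ over $p$, and let $\lambda(\xi)$ be the length of the fiber at $\xi\in S_\beta$. By Proposition \ref{finite},
$$N_\beta=\sum_{\xi\in S_\beta}\lambda(\xi).$$
Both over $p$ and over a general point of $E^r$, we have $f(o)\ne p_i$. So we may choose a coordinate $t$ with $o=\infty$ and let $P_i(t)$ be the monic polynomial of degree $m_i$ with divisor $Z_i$. We call $\xi\in S_\beta$ \emph{critical} if there is a point $c\ne o$ such that $df(c)=0$ and $P_j'(c)=0$ for every $j$.

\begin{lemma}\label{critical}
We have $N_\beta-u_\beta\le\sum_{\xi\ \mathrm{critical}}\lambda(\xi)$. Moreover, if $r\ge7$ and $m_r\ge 1$, then every $\xi\in S_\beta$ satisfies $\sum_{x\ne o}(\ell_x-1)\le m_r-1$.
\end{lemma}

\begin{proof}
By generic smoothness, each point of a general fiber of $M_\beta\to E^r$ lies on an equisingular arc along which $p_j$ moves with unit speed and the other $p_i$ are fixed. Comparing residues in Lemma \ref{residue} shows that $\eta=dP_j/P_j$. It follows that $P_j'$ vanishes to order at least $\ell_x-1$ at every $x\ne o$. For $x\notin Z_j$ this is the last statement of Lemma \ref{residue}, and for $x\in Z_j$ it holds because $\mu_x\ge\ell_x$. If $r\ge7$, then $p_r$ can move by itself within $\Delta$, so the same argument applies to $S_\beta$ with $j=r$. This proves the second statement.

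By flatness, the points of a nearby general fiber which specialize to $\xi$ have total length $\lambda(\xi)$. Suppose that $\xi$ is a limit of such points which are ramified away from $o$. Each of them has a ramification point at which all the $P_j'$ vanish. Some $m_j$ is positive, since $\gcd(d,w)=1$ and a ramified map has $d>1$. The polynomial $P_j'$ then has the fixed leading coefficient $m_j$, so the ramification points stay bounded. A limit point $c$ of them shows that $\xi$ is critical.
\end{proof}

\section{Enumerativity}

We now bound the weight of the critical points. Let $\xi\in S_\beta$ and $k\in\{1,2,3\}$. A point $x$ with $f(x)=p_{2k}$ is \emph{simple} if $\mu_x=1$. It then lies in exactly one of $Z_{2k-1}$ and $Z_{2k}$. Let $a_k$ and $b_k$ be the numbers of simple points in $Z_{2k-1}$ and $Z_{2k}$, respectively.

Since $p_{2k-1}=p_{2k}$, moving a simple point from $Z_{2k-1}$ to $Z_{2k}$ gives a point of $S_{\beta+\gamma_k}$. This does not change $\lambda$. Indeed, over an Artin local ring each $Z_i$ is the disjoint union of its parts supported at single points, and transferring one such part gives an isomorphism between the local rings of the two fibers. We say that two points are \emph{equivalent} if they differ by a redistribution of simple points. The points of $S_\beta$ equivalent to $\xi$ are obtained by choosing, for each $k$, a subset of size $b_k$ in a set of size $a_k+b_k$. Counting the points of $S_{\beta+j\gamma_k}$ in the same equivalence classes, we obtain for every integer $j$
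\begin{equation}\label{binomial}
N_{\beta+j\gamma_k}\ge\sum_{\xi\in S_\beta}\lambda(\xi)\binom{a_k+b_k}{b_k+j}\binom{a_k+b_k}{b_k}^{-1}.
\end{equation}
Both sides are zero if $\beta+j\gamma_k$ has a negative multiplicity.

Let $\kappa(\beta)$ be the maximum over $S_\beta$ of $\sum(\ell_x-1)$, where the sum is over all $x$ mapping to $p_2$, $p_4$, or $p_6$. We set $\kappa(\beta)=0$ if $S_\beta$ is empty, and put
$$g_k=m_{2k-1}-m_{2k}-2\kappa(\beta).$$
By Lemma \ref{critical}, $\kappa(\beta)\le m_r$ whenever $r\ge 7$ and $m_r\ge1$.

\begin{lemma}\label{gap}
Every point of $S_\beta$ satisfies $a_k-b_k\ge g_k$.
\end{lemma}

\begin{proof}
Let $x$ have multiplicities $z$ and $z'$ in $Z_{2k-1}$ and $Z_{2k}$, and suppose $z>z'$. Then $\mu_x=z+z'$ and $\ell_x\ge z$. If $x$ is not simple, then $z\ge2$, so $z-z'\le 2(\ell_x-1)$. Summing over $x$ gives $m_{2k-1}-m_{2k}\le a_k-b_k+2\kappa(\beta)$.
\end{proof}

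Let $B_k$ be the sum of $\lambda(\xi)$ over the points of $S_\beta$ with $b_k=0$.

\begin{thm}\label{estimate}
Let $\beta$ be admissible, and assume that $g=\min_k g_k$ is positive. Then
$$N_\beta-u_\beta\le\frac{2d}{g^2}N_\beta+B_1+B_2+B_3,$$
and $\binom{g}{j}B_k\le N_{\beta+j\gamma_k}$ for every $j\ge0$.
\end{thm}

\begin{proof}
The second statement follows from (\ref{binomial}) and Lemma \ref{gap}. For the first, consider an equivalence class in $S_\beta$ with $b_1,b_2,b_3\ge1$. By Lemma \ref{critical}, it suffices to show that the proportion of critical points in this class is at most $2d/g^2$.

All points of the class have the same map $f$, which has fewer than $2d$ ramification points. Fix one of them, $c\ne o$. For at least two values of $k$ we have $f(c)\ne p_{2k}$. For such a $k$, the condition $P_{2k}'(c)=0$ reads
$$\sum_{x\in Z_{2k}}\frac{1}{c-x}=0,$$
with the points counted with multiplicity. The function $x\mapsto 1/(c-x)$ is injective. Hence each set of $b_k-1$ simple points can be completed in at most one way to a set of $b_k$ simple points for which the equation holds. So the proportion of subsets satisfying the equation is at most
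$$\frac1{b_k}\binom{a_k+b_k}{b_k-1}\binom{a_k+b_k}{b_k}^{-1}=\frac1{a_k+1}\le\frac1g.$$
The subsets for different $k$ are chosen independently, so each $c$ accounts for a proportion at most $1/g^2$.
\end{proof}

We need two more consequences of (\ref{binomial}).

\begin{lemma}\label{string}
Let $\beta$ be admissible.
\begin{enumerate}
\item If $g_k\ge1$, then $N_{\beta+\gamma_k}\ge N_\beta$.
\item If $i\ge 1$ and $g_1\ge 2i^2$, then at least one of the following holds:
$$N_{\beta+\gamma_1}\ge\frac{g_1}{4i^2}N_\beta,\qquad N_{\beta+i\gamma_1}N_{\beta-i\gamma_1}\ge\frac1{16}N_\beta^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=1$, the ratio of binomial coefficients in (\ref{binomial}) is $a_k/(b_k+1)$. This gives (1). It also gives the first inequality of (2) if the points with $b_1<2i^2$ have total weight at least $N_\beta/2$. For any other point, the product of the ratios for $j=i$ and $j=-i$ is
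$$\prod_{s=1}^i\frac{a_1-s+1}{a_1+s}\cdot\frac{b_1-s+1}{b_1+s}\ge\left(1-\frac{i^2}{a_1}\right)\left(1-\frac{i^2}{b_1}\right)\ge\frac14.$$
If these points have weight at least $N_\beta/2$, the second inequality follows from Cauchy-Schwarz.
\end{proof}

\section{Application of WDVV}

By Theorem \ref{estimate}, $B_k$ can be comparable to $N_\beta$ only if the invariants grow extremely fast as one moves from $\beta$ in the direction $\gamma_k$. In this section we rule this out for rigid classes and prove the main theorem. We assume throughout that $r\ge10$.

\subsection{Classes near a ray}

The following lemma uses a standard argument about weights \cite[\S 11.2]{Kac}.

\begin{lemma}\label{positive}
If $\beta$ is rigid and reduced and $m_r\ge1$, then $N_\beta>0$.
\end{lemma}

\begin{proof}
We first claim that if $\nu$ is rigid, $N_\nu>0$, $\nu^2>0$, and $\alpha$ is a simple root with $\nu\cdot\alpha\ge1$, then $N_{\nu+\alpha}>0$. Using $\Cr$, we may assume $\alpha=\gamma_1$. For a point of $S_\nu$, some $x$ has larger multiplicity in $Z_1$ than in $Z_2$. Replacing these by $Z_1-x$ and $Z_2+x$ gives a point of $M_{\nu+\alpha}$, and the claim follows from flatness. Note also that $(\nu+\alpha)^2\ge\nu^2$.

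The coefficients of an element $(d;m_1,\ldots,m_r)$ of $K^\perp$ in the basis of simple roots are
\begin{equation}\label{coefficients}
d,\quad d-m_1,\quad 2d-m_1-m_2,\quad m_{i+1}+\cdots+m_r\ \ (3\le i<r).
\end{equation}
Start with $\nu=3H-e_1-\cdots-e_8$, for which $N_\nu=12$ and $\nu^2=1$. Then $\theta=\beta-\nu$ has nonnegative coefficients. As long as some simple root $\alpha$ occurring in $\theta$ has $\nu\cdot\alpha\ge1$, replace $\nu$ by $\nu+\alpha$. When this process stops, $\nu\cdot\theta\le0$. Since $\beta$ is reduced, $\theta^2=\beta\cdot\theta-\nu\cdot\theta\ge0$. We also have $\theta\cdot H\ge0$, $\nu\cdot H>0$, and $\nu^2>0$, so the Hodge index theorem forces $\theta=0$.
\end{proof}

Let $x_0\in K^\perp\otimes\bR$ be reduced with $m_r(x_0)>0$. Its coefficients (\ref{coefficients}) are positive, and it pairs nonnegatively with each simple root. Since $K^\perp$ is nondegenerate, it follows that $x_0^2>0$.

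We use Cremona transformations to spread out the multiplicities. For a set $I$ of nine indices, let $\delta_I=3H-\sum_{i\in I}e_i$. If $\alpha$ is a simple root involving only indices in $I$, then every $\alpha+n\delta_I$ is a real root of the affine root system $E_9$. So it is conjugate to $\alpha$ by an element of $\Cr$ fixing all $e_j$ with $j\notin I$ \cite[Ch.~6]{Kac}. Let $\delta=\delta_{\{1,\ldots,9\}}$. Reflecting in $\gamma_k+\delta$ and then in $\gamma_k$ increases $x_0\cdot\gamma_k$ by $2x_0\cdot\delta\ge 2m_r$. It does not change the pairings with $\delta$, $e_r$, or the other $\gamma_l$. Hence there is a $\phi\in\Cr$ such that $\phi(x_0)$ satisfies $m_{2k-1}-m_{2k}>2m_r>0$ for $k=1,2,3$.

Let $x$ be the multiple of $\phi(x_0)$ which has degree $1$, and let $\sB_\rho$ be the convex cone of real classes $\beta$ with $d>0$ and $\|\beta-dx\|\le\rho d$.

\begin{lemma}\label{cone}
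There are constants $\rho,c>0$ and a finite set $R$ generating $K^\perp$ such that all classes $\beta,\beta'\in\sB_{3\rho}$, of degrees $d,d'$, satisfy $\beta\cdot\beta'\ge cdd'$. Moreover, if $\beta\in\sB_{3\rho}$ is rigid, then
\begin{enumerate}
\item $N_\beta>0$,
\item $g_k\ge cd$ for $k=1,2,3$, and
\item $N_{\beta+\alpha}\ge N_\beta$ for every $\alpha\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because $x^2>0$. For the same reason, the simple roots orthogonal to $x_0$ generate a finite subgroup of $\Cr$. Every class near the ray of $x_0$ is conjugate under this subgroup to a reduced class with $m_r>0$, so (1) follows from Lemma \ref{positive}. In particular $\beta$ is admissible, and (2) follows from $\kappa(\beta)\le m_r$.

For each simple root $\alpha'$, choose a set $I$ containing its indices and an index $j\notin I$. Let $R$ consist of all the roots $\alpha'+n\delta_I$ and $\alpha'+(n+1)\delta_I$, for one large $n$. These generate $K^\perp$. By the Hodge index theorem $x\cdot\delta_I>0$. Also $x\cdot e_j>0$, since otherwise some rigid classes near the ray would have a negative multiplicity, contradicting (1). So for $n$ large and $\rho$ small, each $\alpha\in R$ and the corresponding $j$ satisfy $\beta\cdot\alpha>2\beta\cdot e_j>0$ on $\sB_{3\rho}$. An element of $\Cr$ takes $(\alpha,e_j)$ to $(\gamma_1,e_r)$, and (3) follows from Lemma \ref{string}(1).
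\end{proof}

\subsection{Adding two rigid classes}

Let $\mu$ be a class of degree $d\ge1$ with $-K\cdot\mu=2$. For an ordered pair of rigid classes with $\beta_1+\beta_2=\mu$, of degrees $d_1$ and $d_2$, put
$$\omega(\beta_1,\beta_2)=N_{\beta_1}N_{\beta_2}(\beta_1\cdot\beta_2),\qquad W(\mu)=\sum\omega(\beta_1,\beta_2).$$
If $\mu^2>0$, these weights are nonnegative, since a class with nonzero invariant contains an irreducible curve. By Lemma \ref{bezout}, $W(\mu)\le C_1^d$ for a constant $C_1$.

Let $A$ be a real class with $A\cdot\mu=0$. The WDVV equation for the four divisors $A,A,H,H$ \cite[\S 3]{GP} reads
$$A^2d^2\,I_\mu=\sum\omega(\beta_1,\beta_2)\bigl((A\cdot\beta_1)(A\cdot\beta_2)d_1d_2-(A\cdot\beta_1)^2d_2^2\bigr),$$
where $I_\mu$ is the invariant of class $\mu$ with one point condition. Using $A\cdot\beta_2=-A\cdot\beta_1$ and symmetrizing, we obtain
\begin{equation}\label{wdvv}
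\sum\omega(\beta_1,\beta_2)(A\cdot\beta_1)^2=-2A^2I_\mu .
\end{equation}
Because $K^2<0$, this forces most pairs to be nearly proportional.

\begin{lemma}\label{variance}
If $\mu^2>0$, then
$$\sum\omega(\beta_1,\beta_2)\,\bigl\|\beta_1-\tfrac{d_1}{d}\mu\bigr\|^2\le rW(\mu).$$
\end{lemma}

\begin{proof}
First take $A=K+\frac2dH$. Then $A\cdot\beta_1=2d_1/d-1$ lies in $[-1,1]$, and $A^2=9-r-12/d+4/d^2\le-1$. So (\ref{wdvv}) gives $0\le 2I_\mu\le W(\mu)$. Next take $A=e_i-\frac{\mu\cdot e_i}{d}H$, for which $-A^2\le1$, and sum (\ref{wdvv}) over $i$.
\end{proof}

On the other hand, Lemma \ref{string} lets us trade multiples of $\gamma_1$ between two large classes at little cost. The next lemma plays these two facts against each other.

\begin{lemma}\label{dichotomy}
For every $\Lambda>1$ there is an $L_0$ such that every class $\mu\in\sB_{2\rho}$ with $-K\cdot\mu=2$ satisfies one of the following.
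\begin{itemize}
\item The pairs with $\min(d_1,d_2)<L_0$ have total weight at least $W(\mu)/8$.
\item $W(\mu+\gamma_1)\ge\Lambda W(\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $W=W(\mu)$ and assume that the first alternative fails, so that $W>0$. By Lemma \ref{variance}, the pairs with $\|\beta_1-\frac{d_1}d\mu\|^2\le2r$ have weight at least $W/2$. Those among them with $d_1,d_2\ge L_0$ have weight at least $3W/8$, and we consider only these.

Fix an integer $i$ with $i^2>128r$. If $L_0$ is large, then for $|s|,|s'|\le i$ the classes $\beta_1+s\gamma_1$ and $\beta_2+s'\gamma_1$ lie in $\sB_{3\rho}$, and their intersection number is at least $\frac12\beta_1\cdot\beta_2$. We may also assume $cL_0\ge 128i^2\Lambda$, so that Lemma \ref{string}(2) applies to $\beta_1$ and $\beta_2$. Call a pair \emph{steep} if one of its members satisfies the first inequality of that lemma.

If a pair is not steep, then the arithmetic-geometric mean inequality gives
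$$\omega(\beta_1+i\gamma_1,\beta_2-i\gamma_1)+\omega(\beta_1-i\gamma_1,\beta_2+i\gamma_1)\ge\tfrac1{16}\,\omega(\beta_1,\beta_2).$$
Each pair on the left arises at most twice in this way, and has $\|\beta_1\pm i\gamma_1-\frac{d_1}d\mu\|\ge i$. By Lemma \ref{variance}, the pairs which are not steep have weight at most $32rW/i^2<W/4$.

So the steep pairs have weight at least $W/8$. Adding $\gamma_1$ to the appropriate member of a steep pair multiplies its weight by at least $cL_0/(8i^2)$, and each pair with sum $\mu+\gamma_1$ arises at most twice. Therefore $W(\mu+\gamma_1)\ge cL_0W/(128i^2)\ge\Lambda W$.
\end{proof}

\begin{prop}\label{merge}
For every sufficiently large $\Lambda$ there is an $L$ with the following property. If $\beta_1,\beta_2\in\sB_\rho$ are rigid classes of degree at least $L$, then there are a rigid class $\beta$ and an integer $j\ge0$ such that
$$\|\beta-\beta_1-\beta_2-j\gamma_1\|\le L\quad\text{and}\quad N_\beta\ge\Lambda^jN_{\beta_1}N_{\beta_2}.$$
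\end{prop}

\begin{proof}
Let $\mu=\beta_1+\beta_2$, so that $W(\mu)$ is a positive integer and $W(\mu)\ge cd_1d_2N_{\beta_1}N_{\beta_2}$. Let $j\ge0$ be the first integer with $W(\mu+(j+1)\gamma_1)<\Lambda W(\mu+j\gamma_1)$. It exists and satisfies $\Lambda^j\le C_1^d$. For $\Lambda$ large, this implies $\mu+j\gamma_1\in\sB_{2\rho}$, so the first alternative of Lemma \ref{dichotomy} holds for $\mu+j\gamma_1$.

Only finitely many rigid classes $\beta'$ of degree less than $L_0$ have $N_{\beta'}\ne0$. For one of them, the class $\beta=\mu+j\gamma_1-\beta'$ satisfies
$$N_\beta\ge\frac{W(\mu+j\gamma_1)}{C_2d}\ge\frac{cd_1d_2}{C_2(d_1+d_2)}\Lambda^jN_{\beta_1}N_{\beta_2},$$
where $C_2$ does not depend on $\beta_1$ or $\beta_2$. The last fraction is at least $1$ if $L$ is large.
\end{proof}

\subsection{The growth rate}

Let $T$ be the convex set of $y\in K^\perp\otimes\bR$ of degree $1$ with $\|y-x\|<\rho$. For $y\in T$, define
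$$h(y)=\limsup\frac{\log N_\beta}{d},$$
taken over rigid classes with $d\to\infty$ and $\beta/d\to y$. By Lemmas \ref{bezout} and \ref{cone}, $0\le h\le\log C_0$. The following is a variant of Fekete's lemma.

\begin{prop}\label{growth}
The function $h$ is concave, and the upper limit defining it is a limit.
\end{prop}

\begin{proof}
We first claim that for $y\in T$, $\tau>0$, and all sufficiently large real $n$, there is a rigid class $\beta$ with
\begin{equation}\label{allscales}
\|\beta-ny\|\le\tau n\quad\text{and}\quad\log N_\beta\ge(h(y)-\tau)n.
\end{equation}
Let $\sigma>0$ be small. Choose $\Lambda$ so large that $\log C_0\le\sigma\log\Lambda$, and let $L$ be given by Proposition \ref{merge}. Choose a rigid class $\nu_1$ of degree $n_1\ge L/\sigma$ with $\|\nu_1-n_1y\|\le\sigma n_1$ and $\log N_{\nu_1}\ge(h(y)-\sigma)n_1$. For $M\ge2$, construct $\nu_M$ by applying Proposition \ref{merge} to $\nu_{\lfloor M/2\rfloor}$ and $\nu_{\lceil M/2\rceil}$. By induction there is an integer $J\ge0$ with
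$$\|\nu_M-M\nu_1-J\gamma_1\|\le(M-1)L,\qquad N_{\nu_M}\ge\Lambda^JN_{\nu_1}^M.$$
The degree of $\nu_M$ is at most $2Mn_1$, so Lemma \ref{bezout} gives $J\le2\sigma Mn_1$. Hence $\|\nu_M-Mn_1y\|\le5\sigma Mn_1$. For small $\sigma$, this shows that $\nu_M$ lies in $\sB_\rho$ and has degree at least $L$, so the construction can continue. Taking $M=\lfloor n/n_1\rfloor$ proves the claim.

Now apply the claim to two points $y,y'$ with the same $n$, and apply Proposition \ref{merge} to the resulting classes. As before, $j=O(n/\log\Lambda)$. Letting $n\to\infty$, and then $\tau\to0$ and $\Lambda\to\infty$, gives $2h(\frac{y+y'}2)\ge h(y)+h(y')$. Since $h$ is bounded, it is concave and continuous.

Finally, let $\beta$ run through rigid classes with $d\to\infty$ and $\beta/d\to y$. Let $v$ be the sum of the elements of $R$. For small $s>0$, write $y-sv=\theta y'$ with $y'\in T$. Let $\beta'$ satisfy (\ref{allscales}) for $y'$ and $n=\theta d$. Then $\beta-\beta'$ lies in $K^\perp$ and equals $sdv+O(\tau d)$. Since $R$ generates $K^\perp$, for $\tau$ small compared to $s$ this is a sum of $O(sd)$ elements of $R$. Adding them to $\beta'$ one at a time, we stay in $\sB_{3\rho}$, so $N_\beta\ge N_{\beta'}$ by Lemma \ref{cone}(3). Hence $\liminf(\log N_\beta)/d\ge\theta h(y')$, and the right side tends to $h(y)$ as $s\to0$.
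\end{proof}

We are ready to count the curves.

\begin{thm}\label{main}
For every $r\ge10$ and $\epsilon>0$ there is a constant $C$ with the following property. Let $\beta=(d;m_1,\ldots,m_r)$ be a reduced class with $\sum m_i=3d-1$ and $m_r\ge\epsilon d$. Then $N_\beta>0$, and the number $n_\beta$ of immersed rational curves of class $\beta$ on the blow-up of $\bP^2$ at $r$ general points satisfies
$$\left(1-\frac Cd\right)N_\beta\le n_\beta\le N_\beta.$$
The number of all rational curves of class $\beta$ satisfies the same inequalities.
\end{thm}

\begin{proof}
Positivity is Lemma \ref{positive}. The number of all rational curves lies between $n_\beta$ and $N_\beta$ by \cite[\S 4]{GP}, so only the lower bound on $n_\beta$ needs proof. If it fails for every $C$, there is a sequence of such classes with $d(1-n_\beta/N_\beta)\to\infty$. Passing to a subsequence, we may assume that $\beta/d$ converges to a reduced $x_0\in K^\perp\otimes\bR$ with $m_r(x_0)\ge\epsilon$. Replace each class by its image under $\phi$. This preserves $n_\beta$ and $N_\beta$ and changes $d$ by a bounded factor. Now $\beta/d\to x$, and $g\ge cd$ by Lemma \ref{cone}.

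We claim that $B_k\le N_\beta/d$ for all but finitely many members of the sequence. If not, fix a small $s>0$ and let $j=\lfloor sd\rfloor$. By Theorem \ref{estimate}, infinitely many members satisfy
$$N_{\beta+j\gamma_k}\ge\binom gj\frac{N_\beta}d\ge\left(\frac cs\right)^j\frac{N_\beta}{d}.$$
Proposition \ref{growth} then gives $h(x+s\gamma_k)\ge h(x)+s\log(c/s)$ for all small $s$. This is impossible, because a concave function is Lipschitz near an interior point of its domain.

Theorem \ref{estimate} and (\ref{sandwich}) now show that $d(1-n_\beta/N_\beta)\le 2/c^2+3$ for all but finitely many members, which is a contradiction.
\end{proof}

\section{Contacts of higher order}

We now allow any $r\ge6$ and any contact order $w$. When $r\le8$, the group $\Cr$ is finite and cannot be used to spread out the multiplicities. Instead, we bound $\kappa(\beta)$ with the following form of Vojta's inequality.

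\begin{thm}\label{vojta}
{\bfseries \cite[Theorem 1.3]{GHX}} Let $Y$ be a smooth projective surface, $B\subseteq Y$ a reduced divisor with simple normal crossings, $A$ an ample line bundle, and $\theta>0$. Then all but finitely many integral rational curves $\Gamma\not\subseteq B$, with normalization $\tilde f:\bP^1\to Y$, satisfy
$$(K_Y+B)\cdot\Gamma\le-2+\#\tilde f^{-1}(B)+\theta A\cdot\Gamma.$$
\end{thm}

\begin{lemma}\label{fewcusps}
For every $\theta>0$ there is a constant $C_\theta$ such that $\kappa(\beta)\le\theta d+C_\theta$ for all admissible $\beta$.
\end{lemma}

\begin{proof}
Let $Y$ be the blow-up of $\bP^2$ at the $r-3$ distinct points among the coordinates of $p$. Let $F_k$ be the exceptional curve over $p_{2k}$, and put $B=\tilde E+F_1+F_2+F_3$, so that $K_Y+B=F_1+F_2+F_3$. Lift a map $f$ in $S_\beta$ to $Y$ and let $\Gamma$ be its image. Then $(K_Y+B)\cdot\Gamma=\sum\ell_x$, summed over the points $x$ mapping to $p_2$, $p_4$, or $p_6$. The preimage of $B$ consists of these points and $o$, because $\ell_x=\mu_x$ on $Z_i$ for $i\ge7$. Since $A\cdot\Gamma=O(d)$ for a fixed ample $A$, the lemma follows from Theorem \ref{vojta}.
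\end{proof}

The number of reduced admissible classes of degree at most $D$ is bounded below by a positive multiple of $D^{r+1}$. So the next theorem applies to almost all of them.

\begin{thm}\label{large}
Let $E$ be any smooth cubic, let $r\ge6$, and let $\epsilon>0$. Then all but $o(D^{r+1})$ of the reduced admissible classes of degree at most $D$ satisfy
$$\left(1-D^{\epsilon-1}\right)N_\beta\le u_\beta\le N_\beta.$$
\end{thm}

\begin{proof}
Fix $\theta>0$. By Lemma \ref{fewcusps}, if $D$ is large then $\kappa(\beta)\le\theta D$ for every admissible class of degree at most $D$. Discard the $O(\theta D^{r+1})$ reduced classes with $m_{2k-1}-m_{2k}<3\theta D$ for some $k$. The remaining ones have $g\ge\theta D$.

The admissible classes of degree at most $D$ lie on $O(D^r)$ lines parallel to $\gamma_k$. On each line, those with $m_{2k-1}-m_{2k}\ge3\theta D$ form an interval, and $N_{\beta+\gamma_k}\ge N_\beta$ on this interval by Lemma \ref{string}(1). The invariants are integers between $0$ and $C_0^D$. So only $O(D/\log D)$ classes in the interval can have $N_{\beta+\gamma_k}>D^{\epsilon/2}N_\beta$. Discard these as well, for $k=1,2,3$.

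For every class which is left, Theorem \ref{estimate} with $j=1$ gives
$$N_\beta-u_\beta\le\left(\frac{2}{\theta^2D}+\frac{3D^{\epsilon/2}}{\theta D}\right)N_\beta.$$
This is at most $D^{\epsilon-1}N_\beta$ when $D$ is large. Since $\theta$ was arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{CGKT}

\bibitem[AB]{AB} D.~Abramovich and A.~Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on $\mathbf{F}_2$}, Contemp. Math. \textbf{276} (2001), 83--88.

\bibitem[Bo]{Bo} P.~Bousseau, \emph{A proof of N.~Takahashi's conjecture for $(\bP^2,E)$ and a refined sheaves/Gromov-Witten correspondence}, Duke Math. J. \textbf{172} (2023).

\bibitem[CC]{CC} C.~Cadman and L.~Chen, \emph{Enumeration of rational plane curves tangent to a smooth cubic}, Adv. Math. \textbf{219} (2008), 316--343.

\bibitem[CH]{CH} L.~Caporaso and J.~Harris, \emph{Counting plane curves of any genus}, Invent. Math. \textbf{131} (1998), 345--392.

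\bibitem[Ch]{Ch} X.~Chen, \emph{A simple proof that rational curves on K3 are nodal}, Math. Ann. \textbf{324} (2002), 71--104.

\bibitem[CGKT]{CGKT} J.~Choi, M.~van Garrel, S.~Katz, and N.~Takahashi, \emph{Sheaves of maximal intersection and multiplicities of stable log maps}, arXiv:1908.10906.

\bibitem[Er]{Er} P.~Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem[GP]{GP} L.~G\"ottsche and R.~Pandharipande, \emph{The quantum cohomology of blow-ups of $\bP^2$ and enumerative geometry}, J. Differential Geom. \textbf{48} (1998), 61--90.

\bibitem[GHX]{GHX} B.~Guo, L.~Hou, and S.-Y.~Xie, \emph{A sharp second main theorem for entire curves on surfaces}, arXiv:2612.40979.

\bibitem[Kac]{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, third ed., Cambridge University Press, 1990.

\bibitem[Ta]{Ta} N.~Takahashi, \emph{Log mirror symmetry and local mirror symmetry}, Comm. Math. Phys. \textbf{220} (2001), 293--299.

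\bibitem[Va]{Va} R.~Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. \textbf{102} (2000), 53--84.

\bibitem[Xu]{Xu} G.~Xu, \emph{Curves in $\bP^2$ and symplectic packings}, Math. Ann. \textbf{299} (1994), 609--613.

\end{thebibliography}

\end{document}
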